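\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\sK}{\mathsf K}
\newcommand{\sE}{\mathsf E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title[Spectral peaks, cycles, and erased loops]{Spectral peaks, cycles, and erased loops for finite Markov chains: sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far the power spectrum of a real observable of an $N$-state Markov chain can rise above its value at frequency zero. Jia recently bounded the ratio by $1/\sin^2(\pi/N)$, showed that this is optimal for $N=3,4$, and left the case $N\ge5$ open. We prove that the bound is not optimal for any $N\ge5$. We then show that the largest ratio is asymptotic to $N^2/\Lambda$, where $\Lambda=4k^2\sK(k)^2=17.802\ldots$ and $k$ is the modulus at which the complete elliptic integrals satisfy $\sK=2\sE$. The upper bound covers arbitrary transition graphs and rests on a martingale estimate for the loops erased from a stationary trajectory. The constant is attained by a ring whose holding times follow the Jacobi function $\operatorname{dn}$, and not by the uniform ring.
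\end{abstract}

\maketitle

\section{Introduction}

Let an irreducible continuous time Markov chain with $N$ states run in its stationary regime, and let a real function $f$ of its state be recorded.

The second order fluctuations of this signal are described by the \emph{power spectrum} $S_f(\omega)$, the Fourier transform of the autocovariance. The value $S_f(0)$ is the variance in the central limit theorem for the time average of $f$. For a reversible chain $S_f$ decreases on $\bb R_+$. Without reversibility it can have a peak at a positive frequency. The strength of the peak is measured by the \emph{peak ratio} $\max_\omega S_f(\omega)/S_f(0)$, or equivalently by the \emph{oscillation efficiency} $1-S_f(0)/\max_\omega S_f(\omega)$ of \cite{JQZ}. We write $\mc R_N$ and $\eta_N=1-1/\mc R_N$ for their suprema over all $N$-state chains and all $f$.

\medskip

These quantities arise in two contexts. In models of gene expression and of population dynamics, a spectral peak is the usual criterion for a stochastic oscillation \cite{GK,JQZ,MN}. The number $\mc R_N$ then tells how pronounced an oscillation a device with $N$ states can produce.

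In nonequilibrium statistical mechanics, a peak certifies that detailed balance is broken \cite{QQ}. A bound on $\mc R_N$ also turns a measured spectrum into a lower bound on the number of hidden states.

The best known estimates are due to Jia \cite{J}:
\begin{equation}\label{known}
 \big(2\cos\tfrac{\pi}{N}-1\big)^2\ \le\ \eta_N\ \le\ \cos^2\tfrac{\pi}{N}.
\end{equation}
The left side is the efficiency of the uniform one-way ring, which he shows to be optimal among normal generators. He proves that the right side is sharp for $N=3,4$, and leaves open whether it is sharp for $N\ge5$. For large $N$, \eqref{known} places $N^2(1-\eta_N)$ asymptotically between $\pi^2$ and $2\pi^2$.

\medskip

We answer this question in the negative for every $N\ge5$ (Theorem~\ref{t:strict}). We then close the factor two in \eqref{known} by proving that
\[
 \lim_{N\to\infty}N^2(1-\eta_N)=\Lambda=17.802\ldots,
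\]
with an explicit elliptic constant $\Lambda$ (Theorem~\ref{t:main}). Neither side of \eqref{known} is therefore asymptotically sharp. The exact value of $\eta_N$ for a fixed $N\ge5$ is not determined here.

The upper bound in \eqref{known} comes from splitting the stationary flow into cycles and estimating each cycle separately. To improve it we use that the resolvent of $f$, evaluated along the chain, rotates in the complex plane up to a small error. The cycles of an arbitrary decomposition need not inherit this rotation. We show that the loops erased from the trajectory do, because at most $N-1$ jumps are awaiting erasure at any time (Proposition~\ref{p:mart}). The problem then reduces to an inequality for closed polygons near a circle, proved in the appendix. In Section~\ref{s:ex} we discuss rings and construct the asymptotically optimal one.

We end with some remarks on related work. The uniform ring is extremal for other measures of the quality of a clock. It maximizes the ratio of imaginary to real part of an eigenvalue \cite{DD}, and equal rates minimize the relative variance of a passage time \cite{AS}. Versions of the eigenvalue bound involving cycle affinities were proposed in \cite{BS} and proved in \cite{OIK,KOI}. Bounds on power spectra in terms of entropy production appear in \cite{De,J}. The decomposition of a stationary flow into cycles, and its realization by loop erasure, are classical \cite{JQQ,Ka}. So is the use of bounded cycles to obtain a sector condition \cite{KLO}.

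\section{Basic setting}

The state space $V$ has $N\ge3$ elements. The jump rates $r(x,y)\ge0$ are only assumed to be irreducible; in particular, one-way transitions are allowed. We denote by $\pi$ the invariant probability, by $(X_t)$ the stationary chain, and by $\bb E$ its expectation. The generator is
\[
 L\psi(x)=\sum_y r(x,y)\,[\psi(y)-\psi(x)].
\]
For complex functions we set $\langle\phi,\psi\rangle=\sum_x\pi(x)\overline{\phi(x)}\psi(x)$ and $\|\phi\|^2=\langle\phi,\phi\rangle$. In terms of the stationary flow $Q(x,y)=\pi(x)r(x,y)$, define
\begin{align*}
 \mc B(\phi,\psi)&:=\langle\phi,-L\psi\rangle=\sum_{x,y}Q(x,y)\,\overline{\phi(x)}\,[\psi(x)-\psi(y)],\\
 \mc E(\psi)&:=\Re\mc B(\psi,\psi)=\frac12\sum_{x,y}Q(x,y)\,|\psi(y)-\psi(x)|^2 .
\end{align*}
Throughout, $s:=\sin(\pi/N)$. The letter $c$ denotes absolute constants that may change from line to line.

\subsection{Power spectrum and peak ratio}

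An \emph{observable} is a nonzero function $f\colon V\to\bb R$ with zero mean under $\pi$. Its power spectrum is
\begin{equation}\label{spec}
 S_f(\omega):=2\int_0^\infty\cos(\omega t)\,\bb E[f(X_0)f(X_t)]\,dt=2\Re\langle f,(i\omega-L)^{-1}f\rangle ,
\end{equation}
where the inverse is taken on functions of zero mean. We let $\mc R_N$ be the supremum of $S_f(\omega)/S_f(0)$ over all irreducible rates on $V$, all observables and all $\omega>0$. Dividing the rates by $\omega$, we may and do assume that $\omega=1$.

Given an observable $f$, let $u$ and $g=a+ib$, with $u,a,b$ real, be the zero mean solutions of
\[
 -Lu=f,\qquad (i-L)g=f .
\]

\begin{lemma}\label{l:basic}
We have $S_f(0)=2\mc E(u)>0$ and $S_f(1)=2\mc E(g)$. Moreover,
\begin{equation}\label{basic}
 \mc E(g)=\mc B(a,u),\qquad L(g-u)=ig .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{spec}, $S_f(0)=2\langle f,u\rangle=2\mc E(u)$. This is positive because $u$ is not constant. Similarly $S_f(1)=2\langle a,f\rangle=2\mc B(a,u)$. Taking real parts in $\langle g,f\rangle=i\|g\|^2+\mc B(g,g)$ gives $\langle a,f\rangle=\mc E(g)$. Finally, $Lg=ig-f=ig+Lu$.
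\end{proof}

\subsection{Cycles}

A \emph{cycle} $\mc C=(x_0,\dots,x_{\ell-1})$ is a string of $\ell\ge2$ distinct states, considered up to rotation, with $x_\ell=x_0$. Given $\psi$, write $\psi_j=\psi(x_j)$ and let $\psi_{\mc C}$ be the average of the $\psi_j$. Put
\[
 D_{\mc C}(\psi):=\sum_{j=0}^{\ell-1}|\psi_{j+1}-\psi_j|^2,\qquad
 W_{\mc C}(\psi):=\sum_{j=0}^{\ell-1}|\psi_j-\psi_{\mc C}|^2,
\]
and
\begin{equation}\label{Bc}
 B_{\mc C}(\phi,\psi):=\sum_{j=0}^{\ell-1}\overline{\phi_j}\,(\psi_j-\psi_{j+1})
 =\sum_{j=0}^{\ell-1}\overline{(\phi_j-\phi_{\mc C})}\,(\psi_j-\psi_{j+1}).
\end{equation}
The discrete Fourier transform gives Wirtinger's inequality
\begin{equation}\label{wirt}
 D_{\mc C}(\psi)\ge4\sin^2(\pi/\ell)\,W_{\mc C}(\psi)\ge4s^2\,W_{\mc C}(\psi).
\end{equation}
For real $\psi$ not constant on $\mc C$, the outer members are equal exactly when $\ell=N$ and $\psi_j-\psi_{\mc C}=\rho\cos(\theta_0+2\pi j/N)$ for some $\rho>0$ and $\theta_0$.

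The flow $Q$ has zero divergence. By repeatedly subtracting cycles we can therefore write $Q=\sum_{\mc C}\alpha_{\mc C}\mathbf 1_{\mc C}$, where $\alpha_{\mc C}\ge0$ and $\mathbf 1_{\mc C}$ is the indicator of the oriented edges of $\mc C$. Then $\mc B=\sum\alpha_{\mc C}B_{\mc C}$ and $2\mc E=\sum\alpha_{\mc C}D_{\mc C}$. By \eqref{Bc}, \eqref{wirt} and the Cauchy--Schwarz inequality we obtain the sector condition
\begin{equation}\label{sector}
 |\mc B(\phi,\psi)|\le s^{-1}\sqrt{\mc E(\phi)\,\mc E(\psi)} .
\end{equation}

\section{The sector bound on the peak ratio}

The result we start from is the following.

\begin{theorem}[Jia \cite{J}]\label{t:jia}
For every $N\ge3$, $\mc R_N\le1/\sin^2(\pi/N)$. Equality holds for $N=3$ and $N=4$.
\end{theorem}

The inequality follows from \eqref{basic} and \eqref{sector}. We shall need it with an exact remainder. For real functions $a,u$ and a cycle $\mc C$ of length $\ell$, set
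\begin{equation}\label{Theta}
\begin{split}
 \Theta_{\mc C}(a,u)&:=\tfrac12D_{\mc C}(a)+\tfrac1{2s^2}D_{\mc C}(u)-2B_{\mc C}(a,u)\\
 &\phantom{:}=\tfrac12\big[D_{\mc C}(a)-4s^2W_{\mc C}(a)\big]
 +\tfrac1{2s^2}\sum_{j=0}^{\ell-1}\big[u_j-u_{j+1}-2s^2(a_j-a_{\mc C})\big]^2 .
\end{split}
\end{equation}
By \eqref{wirt}, $\Theta_{\mc C}\ge0$.

\begin{lemma}\label{l:rem}
(i) For $u$ and $g=a+ib$ as in Lemma~\ref{l:basic},
\begin{equation}\label{rem}
 s^{-2}\mc E(u)-\mc E(g)=\mc E(b)+\sum_{\mc C}\alpha_{\mc C}\,\Theta_{\mc C}(a,u).
\end{equation}

(ii) Let $A,U$ be real functions, not both constant on $\mc C$, with $\Theta_{\mc C}(A,U)=0$. Then $\mc C$ has length $N$ and, for some $\rho>0$ and $\theta_j=\theta_0+2\pi j/N$,
\begin{equation}\label{AU}
 A_j-A_{\mc C}=\rho\cos\theta_j,\qquad U_j-U_{\mc C}=-\rho\,s\sin(\theta_j-\pi/N).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic}, the sum in \eqref{rem} equals $\mc E(a)+s^{-2}\mc E(u)-2\mc E(g)$. Since $\mc E(a)=\mc E(g)-\mc E(b)$, this proves (i).

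In (ii), both terms in the second line of \eqref{Theta} vanish. Thus $U_j-U_{j+1}=2s^2(A_j-A_{\mc C})$, so $A$ is not constant on $\mc C$. The equality case of \eqref{wirt} gives $\ell=N$ and the formula for $A$. Summing the increments gives the formula for $U$.
\end{proof}

\section{Strict inequality for five or more states}

\begin{theorem}\label{t:strict}
For every $N\ge5$ we have $\mc R_N<1/\sin^2(\pi/N)$, that is, $\eta_N<\cos^2(\pi/N)$.
\end{theorem}

The supremum defining $\mc R_N$ runs over a noncompact set, and for $N=3,4$ it is approached as ratios of rates diverge \cite{J}. It is therefore not enough to exclude equality for each single chain.

\begin{proof}
Suppose that $\mc E(g)/\mc E(u)\to s^{-2}$ along a sequence of chains and observables on $V$. We omit the index of the sequence and pass to subsequences without further notice. We shall show that $N\le4$.

\smallskip\noindent\emph{Step 1: normalization.}
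Fix a cycle decomposition of each flow, and put $D^*_{\mc C}:=D_{\mc C}(a)+D_{\mc C}(u)$. There are finitely many cycles on $V$, so we may assume that a single cycle $\mc C_0$ maximizes $\alpha_{\mc C}D^*_{\mc C}$ along the whole sequence. Multiply $f$ by a constant so that $D^*_{\mc C_0}=1$. Multiply $\pi$, $Q$ and the $\alpha_{\mc C}$ by a common constant so that $\alpha_{\mc C_0}=1$. The measure $\pi$ is no longer normalized, but \eqref{basic} and \eqref{rem} are unaffected.

Now $\alpha_{\mc C}D^*_{\mc C}\le1$ for all $\mc C$, so $\mc E(u)$ is bounded. Hence \eqref{rem} gives
\begin{equation}\label{tozero}
 \mc E(b)\to0,\qquad \alpha_{\mc C}\Theta_{\mc C}(a,u)\to0\quad\text{for every }\mc C .
\end{equation}

\smallskip\noindent\emph{Step 2: the flow converges to a single cycle.}
On $\mc C_0$, the functions $a-a_{\mc C_0}$ and $u-u_{\mc C_0}$ converge to limits $A,U$. These satisfy $D_{\mc C_0}(A)+D_{\mc C_0}(U)=1$ and $\Theta_{\mc C_0}(A,U)=0$. By Lemma~\ref{l:rem}, $\mc C_0$ visits all of $V$. Label the states by $j\in\bb Z/N\bb Z$ along $\mc C_0$. Then \eqref{AU} holds with $A_{\mc C_0}=U_{\mc C_0}=0$, and it implies
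\begin{equation}\label{AminusU}
 A_j-U_j=\rho\cos(\pi/N)\cos(\theta_j-\pi/N).
\end{equation}
Consequently the function
\[
 \zeta:=\frac{A-U}{\cos(\pi/N)}-\frac{iU}{s}
\]
takes the values $\zeta_j=\rho e^{i(\theta_j-\pi/N)}$. In particular it is injective on $V$.

It follows that $D^*_{\mc C}$ has a positive limit for every $\mc C$, so all the $\alpha_{\mc C}$ are bounded and may be assumed to converge. If $\alpha_{\mc C}$ has a positive limit, then $\Theta_{\mc C}(A,U)=0$ by \eqref{tozero}. By Lemma~\ref{l:rem} and the computation just made, $\mc C$ has length $N$ and $\zeta$ is multiplied by $e^{2\pi i/N}$ along each of its edges. Since $\zeta$ is injective, $\mc C=\mc C_0$. Therefore $Q\to\mathbf 1_{\mc C_0}$.

\smallskip\noindent\emph{Step 3: the equation at each state.}
The imaginary and real parts of $L(g-u)=ig$ read
\begin{align}
 \pi(x)a(x)&=\sum_yQ(x,y)\,[b(y)-b(x)],\label{eqa}\\
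 -\pi(x)b(x)&=\sum_yQ(x,y)\,[(a-u)(y)-(a-u)(x)].\label{eqb}
\end{align}
Both $a$ and $b$ have zero mean under $\pi$, so each is bounded in absolute value by its oscillation. Since $D_{\mc C_0}(b)\le2\mc E(b)\to0$, we get $b\to0$ on $V$. Also $a$ is bounded, so $a\to A+\kappa$ for some constant $\kappa$.

By \eqref{eqa}, $\pi(j)a(j)\to0$ for each $j$. If $A_j+\kappa\ne0$, then $\pi(j)\to0$, and \eqref{eqb} gives $(A-U)_{j+1}=(A-U)_j$. By \eqref{AminusU} this means that $\sin\theta_j=0$. Thus every $j$ satisfies
\[
 \rho\cos\theta_j=-\kappa\qquad\text{or}\qquad\sin\theta_j=0 .
\]
Each equation has at most two solutions in $\bb Z/N\bb Z$. Hence $N\le4$.
\end{proof}

\section{A martingale estimate for the erased loops}\label{s:loops}

Fix $T\ge1$. Let $\sigma_1<\dots<\sigma_\nu$ be the jump times of $X$ in $[0,T]$. Put $Y_0=X_0$ and $Y_n=X_{\sigma_n}$, and call the jump from $Y_{n-1}$ to $Y_n$ the $n$-th \emph{step}. Write $\nabla_n\psi:=\psi(Y_n)-\psi(Y_{n-1})$ and, for $0\le t\le t'\le T$,
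\[
 D_{t,t'}(\psi):=\sum_{n\le\nu:\ t<\sigma_n\le t'}|\nabla_n\psi|^2 .
\]
The expected number of steps from $x$ to $y$ is $TQ(x,y)$. Therefore
\begin{equation}\label{means}
 \bb E\,D_{0,T}(\psi)=2T\mc E(\psi),\qquad
 T\,\mc B(a,u)=-\bb E\sum_{n\le\nu}a(Y_{n-1})\nabla_nu .
\end{equation}

We erase loops chronologically. We maintain a self-avoiding path starting at $Y_0$ and append the steps one at a time. Whenever the new step ends at a state already on the path, it closes a cycle, and we remove the steps of that cycle. In this way the steps are partitioned into the \emph{erased loops} and a \emph{remainder} of at most $N-1$ steps.

Let $\tau_n\in[\sigma_n,T]$ be the time at which step $n$ is removed, with $\tau_n=T$ if it belongs to the remainder. For $n>\nu$ set $\sigma_n=\tau_n=T$. Then $\sigma_n\le\tau_n$ are bounded stopping times. For given $m\le\nu$, the indices $n$ with $\sigma_n<\sigma_m\le\tau_n$ are those of the steps on the path just before step $m$ is appended. There are at most $N-1$ of them, so
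\begin{equation}\label{overlap}
 \sum_nD_{\sigma_n,\tau_n}(\psi)\le N\,D_{0,T}(\psi).
\end{equation}

The next proposition says that $g(X_t)$ rotates at unit speed, up to an error that can be summed over all the erased loops.

\begin{proposition}\label{p:mart}
Let $h:=g-u$ and $G_t:=e^{-it}g(X_t)$. Then
\begin{align}
 \bb E\sum_n|G_{\tau_n}-G_{\sigma_n}|^2&\le4NT\,\mc E(h)+16N^2T^3\,\mc E(u),\label{m1}\\
 \bb E\sup_{t\le T}|G_t|^2&\le3\|g\|^2+24T\,\mc E(h)+24NT^3\,\mc E(u).\label{m2}
\end{align}
\end{proposition}

\begin{proof}
Since $ig=Lh$, we have $G_t=G_0+M_t+Z_t$, where
\[
 M_t:=\sum_{n\le\nu:\ \sigma_n\le t}e^{-i\sigma_n}\nabla_nh-\int_0^te^{-iv}Lh(X_v)\,dv,\qquad
 Z_t:=\sum_{n\le\nu:\ \sigma_n\le t}e^{-i\sigma_n}\nabla_nu .
\]
The process $M$ is a compensated sum of jumps. It is a square integrable martingale with quadratic variation $D_{0,t}(h)$. By optional stopping, \eqref{overlap} and \eqref{means},
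\begin{equation}\label{Mpart}
 \bb E\sum_n|M_{\tau_n}-M_{\sigma_n}|^2=\bb E\sum_nD_{\sigma_n,\tau_n}(h)\le2NT\,\mc E(h).
\end{equation}

We bound $Z$ pathwise. For $t\le v$, erasing the loops of the trajectory on $[t,v]$ leaves fewer than $N$ steps, which lead from $X_t$ to $X_v$. Hence $|u(X_v)-u(X_t)|^2\le N D_{t,v}(u)$. For $t\le t'$, integration by parts gives
\[
 Z_{t'}-Z_t=e^{-it'}[u(X_{t'})-u(X_t)]+i\int_t^{t'}e^{-iv}[u(X_v)-u(X_t)]\,dv .
\]
As $1+T\le2T$, we deduce that
\begin{equation}\label{Zpart}
 |Z_{t'}-Z_t|^2\le4T^2N\,D_{t,t'}(u).
\end{equation}
Using \eqref{overlap} and \eqref{means} once more,
\[
 \bb E\sum_n|Z_{\tau_n}-Z_{\sigma_n}|^2\le8N^2T^3\,\mc E(u).
\]
Together with \eqref{Mpart} this proves \eqref{m1}. For \eqref{m2}, use $\bb E|G_0|^2=\|g\|^2$, Doob's inequality $\bb E\sup_{t\le T}|M_t|^2\le8T\mc E(h)$, and \eqref{Zpart} with $t=0$.
\end{proof}

\section{Sharp asymptotics for the peak ratio}

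Consider the complete elliptic integrals
\[
 \sK(k)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-k^2\sin^2\theta}},\qquad
 \sE(k)=\int_0^{\pi/2}\sqrt{1-k^2\sin^2\theta}\,d\theta .
\]
The function $\sK-2\sE$ increases from $-\pi/2$ to $+\infty$ on $[0,1)$. From now on $k$ is its unique zero, and $\sK=\sK(k)$. This modulus is familiar from Euler's figure-eight elastica; numerically, $k^2=0.82611\ldots$ and $\sK=2.32104\ldots$. Set
\[
 \Lambda:=4k^2\sK^2=17.802\ldots,\qquad p(\theta):=\sqrt{1-k^2\cos^2\theta}.
\]
By the choice of $k$,
\begin{equation}\label{pint}
 \int_0^{2\pi}p(\theta)\,d\theta=2\sK,\qquad\int_0^{2\pi}\frac{d\theta}{p(\theta)}=4\sK .
\end{equation}

\begin{theorem}\label{t:main}
There is an absolute constant $c$ such that, for all $N\ge3$,
\[
 \frac{N^2}{\Lambda}-cN\ \le\ \mc R_N\ \le\ \frac{N^2}{\Lambda}+cN^{11/6}.
\]
In particular, $N^2(1-\eta_N)\to\Lambda$ as $N\to\infty$.
\end{theorem}

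We make two comments before the proof.

\medskip
\noindent{\bf Comment 1.} The least number of states needed to produce a peak ratio $R$ is asymptotic, as $R\to\infty$, to $\sqrt{\Lambda R}\approx4.22\sqrt R$. Theorem~\ref{t:jia} gives the lower bound $\pi\sqrt R$, and the uniform ring needs about $4.44\sqrt R$ states.

\medskip
\noindent{\bf Comment 2.} The ratio $S_f(\omega)/S_f(0)$, with $f$ recentered, is continuous in the rates of an irreducible chain. Hence $\mc R_N$ does not change if all the rates are required to be positive. Both theorems thus also hold in the class of chains with finite entropy production.

\medskip

The geometric ingredient of the proof is the following lemma, proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:poly}
Let $2\le\ell\le N$ and $T\ge1$. Let $z_0,\dots,z_{\ell-1},w\in\bb C$, with $z_\ell:=z_0$, and let $0\le t_0\le\dots\le t_{\ell-1}\le T$. Put
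\[
 D:=\sum_{j=0}^{\ell-1}|z_{j+1}-z_j|^2,\quad
 \Gamma:=\sum_{j=0}^{\ell-1}|z_j-e^{it_j}w|^2,\quad
 W:=\min_{\kappa\in\bb R}\sum_{j=0}^{\ell-1}(\Re z_j-\kappa)^2 .
\]
Then
\[
 W\le\frac{N^2}{4\Lambda}\,D+c\,\big(N^{7/4}+T^2N^{3/2}\big)\Big(D+\frac{\Gamma}{N}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound is proved in Subsection~\ref{s:ell}. For the upper bound, by Lemma~\ref{l:basic} we must estimate $\mc E(g)/\mc E(u)$. We may assume that
\begin{equation}\label{wlog}
 \mc E(u)\le\Lambda N^{-2}\mc E(g),
\end{equation}
since otherwise there is nothing to prove. Then $\mc E(h)\le c\,\mc E(g)$, where $h=g-u$. By \eqref{basic} and \eqref{sector}, we also have $\|g\|^2=|\mc B(g,h)|\le cN\mc E(g)$. Take $T:=N^{1/6}$. With \eqref{wlog}, Proposition~\ref{p:mart} yields
\begin{equation}\label{two}
 \bb E\sum_n|G_{\tau_n}-G_{\sigma_n}|^2\le cNT\,\mc E(g),\qquad
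 \bb E\sup_{t\le T}|G_t|^2\le cN\,\mc E(g).
\end{equation}

Consider an erased loop $\mc C$, made of the steps $n_0<\dots<n_{\ell-1}$, and let $\tau$ be the time at which it is removed. Its states, in cyclic order, are $Y_{n_0},\dots,Y_{n_{\ell-1}}$. Apply Lemma~\ref{l:poly} with
\[
 z_j=g(Y_{n_j}),\qquad t_j=\sigma_{n_j},\qquad w=G_\tau .
\]
Then $D=D_{\mc C}(g)$ and $W=W_{\mc C}(a)$. Since $\tau_{n_j}=\tau$, we have $\Gamma=\sum_j|G_{\sigma_{n_j}}-G_{\tau_{n_j}}|^2$. Different loops consist of different steps. Summing over the erased loops and using \eqref{means} and \eqref{two}, we get
\begin{equation}\label{loopsum}
 \bb E\sum_{\mc C\text{ erased}}W_{\mc C}(a)\le\Big(\frac{N^2}{2\Lambda}+cN^{11/6}\Big)T\,\mc E(g).
\end{equation}

For the remainder, put $W_{\rm rem}:=\sum a(Y_{n-1})^2$, the sum running over its steps. By \eqref{two},
\begin{equation}\label{remsum}
 \bb E\,W_{\rm rem}\le N\,\bb E\sup_{t\le T}|G_t|^2\le cN^2\mc E(g)=cN^{11/6}\,T\,\mc E(g).
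\end{equation}

By \eqref{basic} and \eqref{means}, $T\mc E(g)$ is the expectation of $-\sum_{n\le\nu}a(Y_{n-1})\nabla_nu$. The increments of $u$ sum to zero on each erased loop $\mc C$, so there we may replace $a$ by $a-a_{\mc C}$. The Cauchy--Schwarz inequality, \eqref{loopsum} and \eqref{remsum} now give
\[
\begin{split}
 T^2\mc E(g)^2&\le\bb E\Big[\sum_{\mc C\text{ erased}}W_{\mc C}(a)+W_{\rm rem}\Big]\;\bb E\,D_{0,T}(u)\\
 &\le\Big(\frac{N^2}{2\Lambda}+cN^{11/6}\Big)T\,\mc E(g)\cdot2T\,\mc E(u).
\end{split}
\]
Thus $\mc E(g)/\mc E(u)\le N^2/\Lambda+cN^{11/6}$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{One-way rings with slowly varying rates}

Let $\theta\colon\bb R\to\bb R$ be smooth, with $\theta'>0$ and $\theta(v+1)=\theta(v)+2\pi$. Set
\[
 \theta_j:=\theta(j/N),\qquad d_j:=\theta_{j+1}-\theta_j,\qquad
 F_j:=\cos\theta_j-\frac1N\sum_{l=0}^{N-1}\cos\theta_l .
\]
For large $N$ we have $0<d_j<\pi/2$. On $V=\bb Z/N\bb Z$, consider the chain whose only nonzero rates are $r(j,j+1)=\cot d_j$, together with the function $f(j):=F_j\cot d_j$. The flow $Q$ has a constant value $q$ along the ring, and $\pi(j)=q\tan d_j$. Hence $f$ has zero mean.

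\begin{proposition}\label{p:ring}
For this chain and observable,
\[
 \frac{S_f(1)}{S_f(0)}\ge4N^2\,\frac{\int_0^1\cos^2\theta\,dv-\big(\int_0^1\cos\theta\,dv\big)^2}{\int_0^1(\theta')^2\,dv}-O(N),
\]
where the implied constant depends only on the function $\theta$.
\end{proposition}

\begin{proof}
The equations for $u$ and $g$ are
\[
 u_j-u_{j+1}=F_j,\qquad g_{j+1}=(1+i\tan d_j)\,g_j-F_j .
\]
In particular $\mc E(u)=\frac q2\sum_jF_j^2$. Let $\gamma_j:=e^{-i\theta_j}g_j$, so that $\gamma_N=\gamma_0$. For $0\le j\le N$, let $P_j:=\prod_{l=0}^{j-1}\cos d_l=1+O(1/N)$. Then
\begin{equation}\label{rec}
 P_{j+1}\gamma_{j+1}=P_j\gamma_j-P_{j+1}e^{-i\theta_{j+1}}F_j .
\end{equation}
Put $\Sigma:=\sum_jd_j^2$, which is of order $1/N$, and $H:=\sum_je^{i\theta_j}F_j=O(N)$. Summing \eqref{rec} gives $(1-P_N)\gamma_0=\overline H+O(1)$, while $1-P_N=\Sigma/2+O(N^{-2})$. Hence $\gamma_0=2\overline H/\Sigma+O(N)$. By \eqref{rec}, also $\gamma_j=\gamma_0+O(N)$ uniformly in $j$. Therefore
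\[
 \mc E(g)=\langle f,a\rangle=q\Re\sum_jF_je^{i\theta_j}\gamma_j=q\Big(\frac{2|H|^2}{\Sigma}+O(N^2)\Big).
\]
Now $|H|\ge\Re H=\sum_jF_j^2$, and this sum is of order $N$. It follows that
\[
 \frac{\mc E(g)}{\mc E(u)}\ge\frac{4}{\Sigma}\sum_jF_j^2-O(N).
\]
Replacing the Riemann sums by integrals, with relative error $O(1/N)$, concludes the proof.
\end{proof}

\subsection{The uniform ring}

For $\theta(v)=2\pi v$, Proposition~\ref{p:ring} gives $N^2/(2\pi^2)-O(N)$, in agreement with the left side of \eqref{known}.

It is instructive to allow a complex observable here, defining $S_f$ by the last member of \eqref{spec}. With unit rates and $f(j)=e^{2\pi ij/N}$, we have $-Lf=(1-e^{2\pi i/N})f$. Hence $S_f(0)=1$ and $S_f(\sin(2\pi/N))=s^{-2}$. For complex observables, the bound of Theorem~\ref{t:jia} is thus attained for every $N$. The improvements in Theorems~\ref{t:strict} and~\ref{t:main} depend on $f$ being real.

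\subsection{The elliptic ring}\label{s:ell}

Let $\theta$ solve
\[
 \theta'=4\sK\,p(\theta),\qquad\theta(0)=-\pi/2 .
\]
By \eqref{pint} and the $\pi$-periodicity of $p$, we have $\theta(v+\frac12)=\theta(v)+\pi$. So $\theta$ is admissible in Proposition~\ref{p:ring}, and $\int_0^1\cos\theta\,dv=0$. Again by \eqref{pint},
\[
 \int_0^1(\theta')^2dv=4\sK\int_0^{2\pi}p\,d\theta=8\sK^2,\qquad
 \int_0^1\cos^2\theta\,dv=\frac1{k^2}\Big(1-\frac1{4\sK}\int_0^{2\pi}p\,d\theta\Big)=\frac1{2k^2}.
\]
Proposition~\ref{p:ring} gives
\[
 \mc R_N\ge\frac{N^2}{4k^2\sK^2}-O(N),
\]
which is the lower bound in Theorem~\ref{t:main}. The finitely many small values of $N$ are absorbed in the constant $c$.

In terms of Jacobi's functions, $\cos\theta(v)=\operatorname{sn}(4\sK v)$ and $p(\theta(v))=\operatorname{dn}(4\sK v)$. To leading order, the mean holding time at $j$ is proportional to $\operatorname{dn}(4\sK j/N)$, and $f(j)$ is proportional to $(\operatorname{sn}/\operatorname{dn})(4\sK j/N)$. The states are packed most densely in phase near the extrema of the signal. There the chain jumps $(1-k^2)^{-1/2}\approx2.4$ times faster than near its zeros.

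\appendix

\section{Closed polygons near a circle}\label{s:app}

We first prove the inequality that produces the constant $\Lambda$. The argument is the usual completion of the square for the pendulum.

\begin{lemma}\label{l:ell}
Let $\ell\le N$, and let $\varphi_0,\dots,\varphi_\ell\in\bb R$ satisfy $|\varphi_\ell-\varphi_0|\ge2\pi$. Then
\[
 \sum_{j=0}^{\ell-1}\cos^2\varphi_j\le\Big(\frac{N^2}{4\Lambda}+cN\Big)\sum_{j=0}^{\ell-1}(\varphi_{j+1}-\varphi_j)^2 .
\]
\end{lemma}

\begin{proof}
Write $d_j=\varphi_{j+1}-\varphi_j$. Since $p(\theta)\ge k|\sin\theta|$, we have $|p'|\le1$. By \eqref{pint},
\[
 \sum_jp(\varphi_j)|d_j|\ge\Big|\int_{\varphi_0}^{\varphi_\ell}p\,\Big|-\frac12\sum_jd_j^2\ge2\sK-\frac12\sum_jd_j^2 .
\]
Set $\beta:=N/(4\sK)$ and sum the inequalities $p(\varphi_j)^2+\beta^2d_j^2\ge2\beta\,p(\varphi_j)|d_j|$. This gives
\[
 \ell-k^2\sum_j\cos^2\varphi_j+\beta^2\sum_jd_j^2\ge N-\beta\sum_jd_j^2 .
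\]
The claim follows because $\ell\le N$ and $\beta^2/k^2=N^2/(4\Lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:poly}]
We may assume that $D>0$. Let $\delta^2:=D+\sqrt{D\Gamma}$. Since $D\le\delta^2\le2N^{1/2}(D+\Gamma/N)$, it suffices to prove that
\begin{equation}\label{goal}
 W\le\frac{N^2}{4\Lambda}D+c\,N^{3/2}\delta\sqrt D+c\,NT^2\delta^2 .
\end{equation}
We repeatedly use the bound $|z_j-z_{j'}|^2\le|j-j'|\,D$.

\smallskip\noindent\emph{Step 1: uniform approximation.}
Let $m:=1+\lfloor\sqrt{\Gamma/D}\rfloor$, so that $mD\le\delta^2$ and $\Gamma/m\le\delta^2$. If $\ell<m$, then $|z_j-z_0|\le\delta$ for all $j$, so $W\le N\delta^2$ and we are done.

Otherwise, split $\{0,\dots,\ell-1\}$ into consecutive blocks with sizes between $m$ and $2m-1$. Each block contains an index $j^*$ with $|z_{j^*}-e^{it_{j^*}}w|\le\delta$. Put $t'_j:=t_{j^*}$ for all $j$ in that block, and $t'_\ell:=t'_{\ell-1}$. The sequence $t'_j\in[0,T]$ is nondecreasing, and
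\begin{equation}\label{unif}
 |z_j-e^{it'_j}w|\le\delta+\sqrt{2mD}\le3\delta,\qquad0\le j\le\ell .
\end{equation}

\smallskip\noindent\emph{Step 2: polar coordinates.}
Let $\rho:=|w|$. If $\rho\le100\,\delta$, then \eqref{unif} gives $W\le cN\delta^2$. We therefore assume that $\epsilon:=\delta/\rho<1/100$. By \eqref{unif},
\[
 (1-3\epsilon)\rho\le|z_j|\le(1+3\epsilon)\rho .
\]
Choose arguments $\varphi_0,\dots,\varphi_\ell$ of $z_0,\dots,z_\ell$ such that $d_j:=\varphi_{j+1}-\varphi_j\in[-\pi,\pi]$. Then
\[
 2(1-3\epsilon)\rho\,|\sin(d_j/2)|\le|z_{j+1}-z_j|\le\delta .
\]
Since $\arcsin v\le v/(1-v)$ on $[0,1)$, it follows that
\begin{equation}\label{angle}
 (1-4\epsilon)\rho\,|d_j|\le|z_{j+1}-z_j|,\qquad|d_j|\le2\epsilon .
\end{equation}
The difference $\varphi_\ell-\varphi_0$ is a multiple of $2\pi$, and we distinguish two cases.

\smallskip\noindent\emph{Step 3: nonzero winding.}
Suppose that $\varphi_\ell\ne\varphi_0$. Summing the first bound in \eqref{angle} gives $2\pi(1-4\epsilon)\rho\le\sqrt{ND}$, so $\rho\le\sqrt{ND}$. By Lemma~\ref{l:ell} and \eqref{angle},
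\[
 (1-4\epsilon)^2\rho^2\sum_{j=0}^{\ell-1}\cos^2\varphi_j\le\Big(\frac{N^2}{4\Lambda}+cN\Big)D .
\]
Since $(1+3\epsilon)^2-(1-4\epsilon)^2\le14\epsilon$ and $\epsilon\rho^2=\delta\rho$, we get
\[
 W\le(1+3\epsilon)^2\rho^2\sum_{j=0}^{\ell-1}\cos^2\varphi_j\le\Big(\frac{N^2}{4\Lambda}+cN\Big)D+14N\delta\rho .
\]
This implies \eqref{goal}.

\smallskip\noindent\emph{Step 4: zero winding.}
Suppose that $\varphi_\ell=\varphi_0$. By \eqref{unif} we can write
\[
 \varphi_j=\arg w+t'_j-2\pi n_j+\gamma_j,\qquad n_j\in\bb Z,\quad|\gamma_j|\le4\epsilon .
\]
With \eqref{angle}, this gives
\[
 \big|2\pi(n_{j+1}-n_j)-(t'_{j+1}-t'_j)\big|\le10\epsilon<1/10 .
\]
Hence $n_j$ is nondecreasing, and it can change only when $t'_{j+1}-t'_j>6$. This happens at most $T/6$ times.

Between two indices with the same value of $n_j$, the argument $\varphi$ decreases by at most $8\epsilon$, because $t'$ is nondecreasing. At a step where $n_j$ changes, it decreases by at most $2\epsilon$. Thus, for $j\le j'$,
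\[
 \varphi_{j'}-\varphi_j\ge-8\epsilon\,(1+T/6)-2\epsilon\,T/6\ge-10\,T\epsilon .
\]
Applying this to the pairs $(0,j)$ and $(j,\ell)$ gives $|\varphi_j-\varphi_0|\le10\,T\epsilon$. Therefore $|z_j-z_0|\le6\delta+10\,T\delta$ for all $j$, so $W\le cNT^2\delta^2$. This proves \eqref{goal}.
\end{proof}

\end{document}
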